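# Weisfeiler-Leman identification by switching and linear algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $k$-dimensional Weisfeiler-Leman algorithm identifies a graph if it tells the graph apart from all non-isomorphic ones. Lichter, Raßmann, and Schweitzer proved that, for fixed $k$, identification of graphs with 5-bounded color classes is decidable in polynomial time. We give a short proof of this theorem. Once a graph has been refined by the 2-dimensional algorithm, every equivalent graph arises from it by exchanging pairs of colors. The exchanges that go unnoticed in dimension $k$ are the solutions of a linear system over $\mathbb F_2$, which we compute by Gaussian elimination. The same two steps also reprove their theorem on structures with bounded abelian color classes.

## 1 Introduction

The *$k$-dimensional Weisfeiler-Leman algorithm* ($k$-WL) tests graphs for non-isomorphism by refining a coloring of the $k$-tuples of vertices [3, 16]. It has the same distinguishing power as first-order logic with counting and $k+1$ variables [3, 8]. A *witness* for a graph $G$ is a graph that is not isomorphic to $G$ and that $k$-WL does not distinguish from $G$. If there is no witness, then $k$-WL *identifies* $G$.

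For $k=1$, identification is decidable in polynomial time [1, 10]. For $k=2$, it already includes the question of which strongly regular graphs are determined by their parameters. It is therefore natural to bound the size of the color classes. With classes of size at most 3, every graph is identified by 2-WL [8], whereas classes of size 4 defeat every fixed dimension [3].

Fuhlbrück, Köbler, and Verbitsky [5] gave a polynomial-time algorithm for $k=2$ and small color classes. Lichter, Raßmann, and Schweitzer [11] solved the problem for every fixed $k$ and classes of size at most 5. They also showed that it is P-hard for fixed $k$ and NP-hard when $k$ is part of the input. According to a recent preprint, the latter version is EXPTIME-complete on general graphs [12].

**Contribution.** We give a simpler proof of the main theorem of [11].

**Theorem 1** ([11])**.** *Let $k\ge1$. Given a vertex- and edge-colored directed graph $G$ with $n$ vertices and 5-bounded color classes, one can decide in time $O_k(n^{O(k)})$ whether $k$-WL identifies $G$, and compute a witness if it does not.*

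The proof uses two standard results: the logical characterization of $k$-WL and the isomorphism test for bounded color classes. With characters in place of signs, the method also gives the second algorithmic result of [11].

**Theorem 2** ([11])**.** *Let $c,r\le k$. Given an $r$-ary relational structure with $n$ vertices and $c$-bounded abelian color classes, one can decide in time $O_k(n^{O(k)})$ whether $k$-WL identifies it, and compute a witness if it does not.*

**Techniques.** The proof in [11] translates identification into separability of $k$-ary coherent configurations. It shows that certain fibers can be removed from such a configuration and reattached, and it then invokes the classification of small configurations. Finally, it computes a group of algebraic automorphisms from an auxiliary graph of order $n^{O(k)}$. We replace this by two steps.

1. Every graph equivalent to the 2-WL refinement of $G$ is isomorphic to a *switching* of it, in which some pairs of colors are exchanged. This statement does not involve $k$, so no structure theory of $k$-tuples is needed.
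2. Equivalence under $k$-WL amounts to satisfying certain identities between sums of products of adjacency matrices. For a suitable choice of matrices, switching changes each term only by a sign. The identities therefore become linear equations over $\mathbb F_2$.

It then suffices to run one isomorphism test for each vector in a basis of the solution space.

The ingredients of the first step go back to [5] and are also used in [11]. They are the list of interspaces, the removal of matchings, the disjointness of 8-cycles, and the gluing of local isomorphisms. We prove what we need of them directly. The idea of testing only the generators of a group also comes from [5, 11].

Expressing counting logic by sums and products is due to Dvořák [4]; see also [7]. Our computation of a basis modulo a prime follows Seppelt [14] and resembles the equivalence test for weighted automata [15]. Linear systems over $\mathbb F_2$ also govern homomorphism counts into CFI graphs [13]. The new point is to track signs during the basis computation, which yields all undetected switchings at once.

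## 2 The Weisfeiler-Leman algorithm and coherent graphs

**Preliminaries.** A *graph* $G$ on a finite set $V$ assigns a color $G(u,v)$ to every ordered pair, such that no color occurs on both a loop and a non-loop. Loops carry the vertex colors, and non-edges have a color of their own. We identify a color with the set of pairs that carry it.

A *color class* is the set of vertices with a given loop color. The color classes are *$c$-bounded* if each has at most $c$ elements. A vertex-colored relational structure has *abelian color classes* if each class induces a substructure with abelian automorphism group. The notation $O_k$ hides factors depending only on $k$.

**Lemma 3** ([2, 6])**.** *Isomorphism of vertex-colored simple graphs with $c$-bounded color classes is decidable in time $O_c(n^{O(1)})$.*

The usual encoding, with one colored gadget per tuple, extends this to $k$-ary structures in time $O_{k,c}(n^{O(k)})$. In particular, it applies to graphs in our sense.

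**The Weisfeiler-Leman algorithm.** We write $G\equiv_k H$ if $k$-WL does not distinguish $G$ from $H$. The algorithm 1-WL starts with the loop colors. It repeatedly refines the color of a vertex $v$ by the multiset of triples consisting of $G(v,w)$, $G(w,v)$, and the current color of $w$.

For $k\ge2$ we only need the following description. Here $\mathrm C^{k+1}$ is first-order logic with the quantifiers $\exists^{\ge m}$ and $k+1$ reusable variables.

**Lemma 4** ([3, 8])**.** *Let $k\geq2$. Two structures of arity at most $k$ are $k$-WL-equivalent if and only if they satisfy the same $\mathrm C^{k+1}$-sentences. Two $k$-tuples of a structure get the same stable color if and only if they satisfy the same $\mathrm C^{k+1}$-formulas. Each stable color is defined by one such formula, and the stable coloring is computable in time $O_k(n^{O(k)})$.*

Degrees, distances, and cycle lengths of permutations can all be expressed in $\mathrm C^3$.

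**Coherent graphs.** A graph $G$ is *coherent* if equally colored pairs satisfy the same $\mathrm C^3$-formulas. Its color classes are then called *fibers*. If $G$ is coherent and $H\equiv_2G$, the following holds.

> $(*)$ Two pairs of the same color, each taken from $G$ or from $H$, satisfy the same $\mathrm C^3$-formulas.

Indeed, the sentences $\forall x\forall y\,(c(x,y)\to\varphi(x,y))$ transfer from $G$ to $H$.

**Lemma 5.** *Let $k\ge2$, and let $\widehat G$ arise from $G$ by giving each pair its stable 2-WL color. Then $\widehat G$ is coherent. If $G$ has a witness, so does $\widehat G$. Restoring the old colors in a witness for $\widehat G$ gives a witness for $G$.*

*Proof.* Each old color is a union of new colors, and each new color $c$ is defined in $G$ by a $\mathrm C^3$-formula $\varphi_c$. So formulas in three or more variables translate in both directions without additional variables. In particular, $\widehat G$ is coherent.

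Let $H$ be a witness for $G$. The formulas $\varphi_c$ partition the pairs of $H$ and define a graph $\widehat H\equiv_k\widehat G$. Restoring the old colors turns $\widehat H$ into $H$, so $\widehat H\not\cong\widehat G$.

Conversely, let $K$ be a witness for $\widehat G$, and obtain $H$ from it by restoring the old colors. Then $H\equiv_kG$. The sentences $\forall x\forall y\,(c(x,y)\leftrightarrow\varphi_c(x,y))$ hold in $\widehat G$ and hence in $K$. Thus an isomorphism from $G$ to $H$ would also be one from $\widehat G$ to $K$. ∎

## 3 Deciding identification for color classes of size at most 5

In Sections 3.1 and 3.2, $G$ is a coherent graph on an $n$-element set $V$ with 5-bounded fibers.

### 3.1 Equivalent graphs are switchings

By $(*)$, the transpose of a color is a color, and every color lies in a product $X\times Y$ of fibers. It has constant out-degree on $X$ and constant in-degree on $Y$.

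For $X\ne Y$, the coloring of $X\times Y$ is an *interspace*, and we view its colors as bipartite graphs. The interspace is *uniform* if it has one color. It is *switchable* if $X$ and $Y$ can each be split into two nonempty parts such that the coloring has the block form
$$\begin{pmatrix}a&b\\ b&a\end{pmatrix},\qquad a\ne b.$$
To *switch* it is to exchange the colors $a$ and $b$, and likewise their transposes.

Let $S$ be the set of unordered pairs of fibers with a switchable interspace. For $t\in\mathbb F_2^S$, the graph $G^t$ arises from $G$ by switching all $e\in S$ with $t_e=1$.

**Lemma 6.** *Every interspace is uniform, is switchable, or has a color that is a perfect matching or an 8-cycle.*

*Proof.* Suppose $X\times Y$ is not uniform. Let $R$ be its smallest color, of density $\delta=|R|/(|X||Y|)\le 1/2$. The degrees $\delta|X|$ and $\delta|Y|$ are integers.

If $\delta=1/2$, there are exactly two colors and $|X|,|Y|\in\{2,4\}$. Then $R$ consists of two stars, two 4-cycles, or one 8-cycle. In the first two cases the interspace is switchable.

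If $\delta<1/2$, the reduced denominator of $\delta$ is at least 3, so it equals both $|X|$ and $|Y|$. Hence $R$ is a perfect matching or $\delta=2/5$. In the latter case, the complement of $R$ is a single color by minimality, and $R$ is a 10-cycle or the union of a 4-cycle and a 6-cycle. Either way, some pairs of the complement have distance 3 in $R$ and others do not, contradicting $(*)$. ∎

Now let $H\equiv_2G$. After renaming its vertices, we may assume that $H$ has the same vertex set and the same loop colors as $G$.

**Lemma 7.** *If $U$ is a fiber, or the union of two fibers joined by an 8-cycle, then $G[U]\cong H[U]$.*

*Proof.* First suppose that some color $R$, read as an undirected graph, is a cycle with vertex set $U$. By $(*)$, the same is true in $H$. List the two cycles as $u_0,u_1,\dots$ and $u'_0,u'_1,\dots$, starting with a pair of color $R$ in each.

A vertex of a cycle is determined by its distances to two adjacent vertices. So if $G(u_i,u_{i+1})=H(u'_i,u'_{i+1})$, then $(*)$ gives, for all $j$,
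$$G(u_i,u_j)=H(u'_i,u'_j)\quad\text{and}\quad G(u_{i+1},u_j)=H(u'_{i+1},u'_j).$$
The case $j=i+2$ lets us proceed by induction on $i$. Hence $u_i\mapsto u'_i$ is an isomorphism.

It remains to treat a fiber $U$ without such a spanning cycle. If $U$ carries at most one non-loop color, any bijection works. Otherwise, since the degrees of these colors sum to $|U|-1\le4$, one of them has degree 1 or 2.

No color $R$ on $U$ has degree 2. If it were symmetric, it would be a spanning cycle. If not, it would be disjoint from its transpose and thus a tournament on five vertices. A vertex $u$ would then have out-neighbors $v,w$ with $(v,w)\in R$. There would be an $R$-path of length 2 from $u$ to $w$ but none from $u$ to $v$, contradicting $(*)$.

A non-loop color of degree 1 consists of directed cycles, which have equal length by $(*)$. As it is not a spanning cycle, $|U|=4$ and the color is a perfect matching. So $G[U]$ is a $K_4$ colored with three perfect matchings, and so is $H[U]$. This coloring is unique up to isomorphism. ∎

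**Lemma 8.** *Every graph $H\equiv_2G$ is isomorphic to $G^t$ for some $t\in\mathbb F_2^S$.*

*Proof.* We construct a bijection $\phi$ from $G$ to $H$ that preserves all colors, except that it may exchange the two colors of a switchable interspace. Choose a maximal set of fibers no two of which are joined by a color that is a perfect matching. Let $W$ be their union.

*Definition of $\phi$ on $W$.* No fiber $X$ is joined by 8-cycles to two distinct fibers $Y,Z\subseteq W$. Otherwise, the neighborhoods of the vertices of $Y$ would be four distinct 2-subsets of $X$, and so would those of the vertices of $Z$. As $X$ has only six 2-subsets, some $y\in Y$ and $z\in Z$ would have the same neighborhood. By $(*)$, all pairs of color $G(y,z)$ would have this property, so this color would be a perfect matching.

Thus $W$ is partitioned into single fibers and pairs of fibers joined by an 8-cycle. On each part, let $\phi$ be an isomorphism given by Lemma 7.

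By Lemma 6, every interspace $X\times Y$ between different parts is uniform or switchable. In the uniform case there is nothing to check. In the switchable case, call two vertices of $X$ *twins* if they have the same color to each vertex of $Y$. By $(*)$, the color of a pair determines whether it consists of twins, in $G$ and $H$ alike. So $\phi$ maps the two twin classes of $X$ in $G$ to those in $H$, and similarly for $Y$. Hence $H$ is constant on the images of the four blocks. Both colors occur in every row and column, so $\phi$ either preserves them or exchanges them.

*Extension to $V$.* For each fiber outside $W$, fix a color that matches it perfectly to a fiber in $W$. Together with the identity on $W$, these colors define a map $\mu\colon V\to W$ in $G$ and a map $\mu'\colon V\to W$ in $H$. Extend $\phi$ to each fiber by requiring $\mu'\circ\phi=\phi\circ\mu$.

Let $Y,Z$ be any fibers. For $(y,z)\in Y\times Z$, the colors of $(y,z)$ and $(\mu(y),\mu(z))$ determine each other by $(*)$, and the same rule holds in $H$ with $\mu'$. So in both graphs $Y\times Z$ is a copy of $\mu(Y)\times\mu(Z)$, under the same renaming of colors. If $\phi$ preserves the colors of the latter, it preserves those of the former. Otherwise both are switchable interspaces, and $\phi$ exchanges the two colors in both. ∎

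### 3.2 Linear equations for undetected switchings

Fix $k\ge2$ and an odd prime $p>n$ with $p=O(n)$. We define *terms* in the variables $x_1,\dots,x_{k+1}$. In an $n$-vertex graph $H$, a term $\tau$ evaluates to a function $\tau^H\colon V(H)^{k+1}\to\mathbb F_p$.

Write $[\varphi]$ for the 0-1 indicator of a formula $\varphi$. The *atoms* are, for all $i$ and $j$:

- $[x_i=x_j]$;
- $[c(x_i,x_j)]$, for every color $c$ of $G$ that no switching moves;
- $[a(x_i,x_j)]+[b(x_i,x_j)]$ and $[a(x_i,x_j)]-[b(x_i,x_j)]$, for every two colors $a,b$ exchanged by a switching.

Atoms are terms. If $\sigma$ and $\tau$ are terms, then so are the pointwise product $\sigma\tau$ and the sum $\sum_{x_i}\tau$ over all values of $x_i$. An *identity* is an equation between $\mathbb F_p$-linear combinations of terms. It *holds* in $H$ if both sides evaluate to the same function.

**Lemma 9.** *An $n$-vertex graph $H$ satisfies $H\equiv_kG$ if and only if every identity that holds in $G$ holds in $H$.*

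*Proof.* For each linear combination $\lambda$ of terms and each $\alpha\in\mathbb F_p$, the condition $\lambda=\alpha$ is expressed on $n$-vertex graphs by a $\mathrm C^{k+1}$-formula. This follows by induction. For linear combinations and products, distinguish cases by the values of the operands. For $\sum_{x_i}\tau$, distinguish cases by how often $\tau$ takes each value as $x_i$ varies. So each identity is expressed by a $\mathrm C^{k+1}$-sentence, which proves the forward direction.

Conversely, the indicator of each $\mathrm C^{k+1}$-formula over the colors of $G$ is a linear combination of terms, the same one on all $n$-vertex graphs. For atomic formulas this holds because $p$ is odd. Further, $1=[x_1=x_1]$ and
$$[\neg\varphi]=1-[\varphi],\qquad[\varphi\wedge\psi]=[\varphi][\psi],\qquad[\exists^{\ge m}x_i\,\varphi]=q\Bigl(\sum\nolimits_{x_i}[\varphi]\Bigr).$$
Here $q$ is a polynomial over $\mathbb F_p$ whose value at $j\in\{0,\dots,n\}$ is 1 if $j\ge m$ and 0 otherwise. It exists because $p>n$. So every sentence $\varphi$ true in $G$ gives an identity $[\varphi]=1$, which transfers to $H$. ∎

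The atoms were chosen so that switching changes only signs. Give the atom $[a(x_i,x_j)]-[b(x_i,x_j)]$ the unit vector of its interspace as its *degree* $d\in\mathbb F_2^S$. Give all other atoms degree 0, and set $d(\sigma\tau)=d(\sigma)+d(\tau)$ and $d(\sum_{x_i}\tau)=d(\tau)$. By induction,
$$\tau^{G^t}=(-1)^{d(\tau)\cdot t}\,\tau^G.\tag{1}$$

**Lemma 10.** *In time $O_k(n^{O(k)})$, one can compute a homogeneous linear system over $\mathbb F_2$ whose solution set is $E=\{t\in\mathbb F_2^S: G^t\equiv_kG\}$.*

*Proof.* We build a set $B$ of terms whose values in $G$ are linearly independent. Start with $B=\emptyset$ and a queue containing all atoms. As long as the queue is nonempty, remove a term $\tau$ from it.

- If $\tau^G$ is not in the span of $\{\beta^G:\beta\in B\}$, add $\tau$ to $B$. Then enqueue $\tau\beta$ for all $\beta\in B$ and $\sum_{x_i}\tau$ for all $i$.
- Otherwise, record the identity $\tau=\sum_{\beta\in B}\lambda_\beta\beta$ that holds in $G$.

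Since $|B|\le n^{k+1}$, we process $O_k(n^{2k+2})$ terms. For each we store only the table $\tau^G$ and the vector $d(\tau)$, and perform one Gaussian elimination over $\mathbb F_p$. This takes time $O_k(n^{O(k)})$.

We claim that an $n$-vertex graph $H$ satisfies $H\equiv_kG$ if and only if all recorded identities hold in $H$. Necessity follows from Lemma 9. For sufficiency, note that every atom, every product of two members of $B$, and every sum $\sum_{x_i}\beta$ with $\beta\in B$ has been processed. By induction and linearity, every term therefore equals a linear combination of $B$, with the same coefficients in $G$ and in $H$. If an identity holds in $G$, then by independence its two sides reduce to the same combination of $B$. So it holds in $H$, and Lemma 9 proves the claim.

By (1), a recorded identity holds in $G^t$ if and only if
$$(-1)^{d(\tau)\cdot t}\sum_{\beta\in B}\lambda_\beta\,\beta^G=\sum_{\beta\in B}(-1)^{d(\beta)\cdot t}\lambda_\beta\,\beta^G .$$
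As the $\beta^G$ are independent and $p$ is odd, this is equivalent to
$$\bigl(d(\tau)+d(\beta)\bigr)\cdot t=0\qquad\text{for all }\beta\text{ with }\lambda_\beta\ne0.$$
These equations, taken over all recorded identities, form the required system. ∎

### 3.3 The algorithm

*Proof of Theorem 1 for $k\ge2$.* By Lemma 5, we may assume that $G$ is coherent; refining does not enlarge the color classes. Compute a basis of $E$ using Lemma 10. For each of the at most $n^2$ basis vectors $t$, test whether $G^t\cong G$ using Lemma 3. If a test fails, then $G^t$ is a witness.

Suppose all tests succeed. Exchanging the same colors in two isomorphic graphs keeps them isomorphic, so $G^s\cong G$ implies $G^{s+t}\cong G^t$. Hence $G^t\cong G$ for every $t\in E$. Now let $H\equiv_kG$. Then $H\equiv_2G$, so $H\cong G^t$ for some $t$ by Lemma 8. This $t$ lies in $E$, and therefore $H\cong G$. Thus $G$ is identified. ∎

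Identification in dimension 1 is well understood [1, 10]. For completeness, we give a direct argument that also finds the witness.

*Proof of Theorem 1 for $k=1$.* Let $X_1,\dots,X_s$ be the stable classes of 1-WL on $G$. Let $\Omega$ be the set of graphs $H$ on $V$ such that, for all $v\in V$ and all $j$, the multiset of pairs $(H(v,w),H(w,v))$ with $w\in X_j$ is the same as in $G$. By induction on the rounds, 1-WL colors each vertex alike in all members of $\Omega$. Conversely, matching up the stable classes shows that every graph equivalent to $G$ is isomorphic to a member of $\Omega$.

Membership in $\Omega$ imposes independent conditions on the blocks $(X_i\times X_j)\cup(X_j\times X_i)$. Call two members *neighbors* if they differ in one block only. Then $\Omega$ is connected. The graph $G$ has $O(n^2)$ neighbors, since each rearranges the colors in one block of bounded size. We test them all for isomorphism with $G$, and any failure gives a witness.

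Suppose all tests succeed. An isomorphism between members of $\Omega$ fixes every $X_i$ setwise, so it permutes $\Omega$ and preserves the neighbor relation. Hence every member isomorphic to $G$ has only neighbors isomorphic to $G$. By connectivity, $G$ is identified. ∎

## 4 Identification for abelian color classes

We now prove Theorem 2. For $k=1$, the structure is unary and is always identified, so let $k\ge2$.

Let $G(\mathbf v)$ be the stable $k$-WL color of $\mathbf v\in V^k$ in the input structure. We view $G$ as a structure with one $k$-ary relation per color, and pad shorter tuples by repeating their last entry. Fibers are again the classes of equally colored vertices. The proofs of $(*)$ and Lemma 5 apply with $k$-tuples and $\mathrm C^{k+1}$ in place of pairs and $\mathrm C^3$. So it suffices to treat $G$.

**Lemma 11.** *Each fiber $X$ carries a regular abelian permutation group $\Gamma_X$ such that the colors of pairs in $X$ are the sets $\{(x,\gamma x):x\in X\}$ for $\gamma\in\Gamma_X$.*

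*Proof.* Let $C\supseteq X$ be a color class of the input. Let $\Gamma$ be the group of permutations of $C$ that preserve the colors of all $k$-tuples over $C$. Its elements are automorphisms of the substructure induced on $C$, so $\Gamma$ is abelian.

Take two equally colored tuples over $C$ and delete repeated entries. Since $|C|\le k$, $(*)$ lets us extend them to equally colored enumerations of $C$. The map from one enumeration to the other lies in $\Gamma$. So the colors of tuples over $C$ are exactly the $\Gamma$-orbits. In particular, $\Gamma$ induces a transitive abelian group on $X$. Such a group is regular, and its orbits on pairs are as stated. ∎

For a tuple $\mathbf X=(X_1,\dots,X_k)$ of fibers, the group $\Gamma_{\mathbf X}=\prod_i\Gamma_{X_i}$ acts regularly on $\prod_iX_i$. Using the spare variable, a formula can apply $\gamma\in\Gamma_{\mathbf X}$ to a tuple one entry at a time. So by $(*)$, the color $c$ of $\mathbf v$ determines the color $\gamma c$ of $\gamma\mathbf v$.

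Put $T=\prod_{\mathbf X}\Gamma_{\mathbf X}$. For $t\in T$, define $G^t(\mathbf v)=G(t_{\mathbf X}\mathbf v)$ for $\mathbf v\in\prod_iX_i$. As before, $T$ acts by renaming colors.

**Lemma 12.** *Every structure $H\equiv_kG$ is isomorphic to $G^t$ for some $t\in T$.*

*Proof.* The colors from Lemma 11 also define regular actions of the groups $\Gamma_X$ in $H$. After renaming vertices, $G$ and $H$ thus have the same fibers with the same actions. For each $\mathbf X$, pick a tuple $\mathbf v\in\prod_iX_i$ and choose $t_{\mathbf X}$ with $H(\mathbf v)=G(t_{\mathbf X}\mathbf v)$. By $(*)$ and commutativity,
$$H(\gamma\mathbf v)=G(\gamma t_{\mathbf X}\mathbf v)=G(t_{\mathbf X}\gamma\mathbf v)\qquad\text{for all }\gamma\in\Gamma_{\mathbf X}.$$
Hence $H=G^t$. ∎

*Proof of Theorem 2.* The exponent of $T$ divides $m=k!$. By the prime number theorem for arithmetic progressions, there is a prime $p>n$ with $p\equiv1\pmod m$ and $p=O_k(n)$. As atoms, take the equality atoms and the sums
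$$\sum_{\gamma\in\Gamma_{\mathbf X}}\psi(\gamma)\,\bigl[(\gamma c)(x_{i_1},\dots,x_{i_k})\bigr],$$
for all $\mathbf X$, all colors $c$ on $\prod_iX_i$, all characters $\psi\colon\Gamma_{\mathbf X}\to\mathbb F_p^\times$, and all choices of variables. By Fourier inversion, the atoms span the color indicators, which is what the proof of Lemma 9 requires.

Passing from $G$ to $G^t$ multiplies the displayed atom by $\psi(t_{\mathbf X})$. So (1) becomes $\tau^{G^t}=\chi_\tau(t)\,\tau^G$ for a character $\chi_\tau$ of $T$. The procedure of Lemma 10 then describes $E=\{t:G^t\equiv_kG\}$ by equations $\chi_\tau(t)=\chi_\beta(t)$.

Write $T$ as a product of cyclic groups and take logarithms with respect to a primitive $m$-th root of unity in $\mathbb F_p$. The equations become homogeneous linear congruences modulo $m$. Generators of their solution group can be read off the Smith normal form, which is computable in polynomial time [9]. Testing these generators as in Section 3.3, with Lemma 12 in place of Lemma 8, completes the proof. ∎

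## 5 Conclusion

For $k\ge2$ and a coherent graph $G$ with 5-bounded fibers, the proof describes the whole $k$-WL equivalence class of $G$. Its isomorphism types correspond to the cosets of the subspace $\{t:G^t\cong G\}$ in $E$. In particular, their number is a power of two.

Apart from the isomorphism test, the bound of 5 is used only to prove Lemma 8, a statement about 2-WL. It would be interesting to know for which larger color classes the equivalent graphs can still be parameterized by an abelian group of color exchanges.

## References

1. V. Arvind, J. Köbler, G. Rattan, and O. Verbitsky. Graph isomorphism, color refinement, and compactness. *Comput. Complex.* 26(3):627–685, 2017.
2. L. Babai. Monte-Carlo algorithms in graph isomorphism testing. Technical Report 79-10, Université de Montréal, 1979.
3. J.-Y. Cai, M. Fürer, and N. Immerman. An optimal lower bound on the number of variables for graph identification. *Combinatorica* 12(4):389–410, 1992.
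4. Z. Dvořák. On recognizing graphs by numbers of homomorphisms. *J. Graph Theory* 64(4):330–342, 2010.
5. F. Fuhlbrück, J. Köbler, and O. Verbitsky. Identifiability of graphs with small color classes by the Weisfeiler-Leman algorithm. *SIAM J. Discrete Math.* 35(3):1792–1853, 2021.
6. M. Furst, J. Hopcroft, and E. Luks. Polynomial-time algorithms for permutation groups. In *FOCS 1980*, pages 36–41.
7. F. Geerts and J. L. Reutter. Expressiveness and approximation properties of graph neural networks. In *ICLR 2022*. arXiv:2204.04661.
8. N. Immerman and E. Lander. Describing graphs: A first-order approach to graph canonization. In *Complexity Theory Retrospective*, pages 59–81. Springer, 1990.
9. R. Kannan and A. Bachem. Polynomial algorithms for computing the Smith and Hermite normal forms of an integer matrix. *SIAM J. Comput.* 8(4):499–507, 1979.
10. S. Kiefer, P. Schweitzer, and E. Selman. Graphs identified by logics with counting. *ACM Trans. Comput. Log.* 23(1):1:1–1:31, 2022.
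11. M. Lichter, S. Raßmann, and P. Schweitzer. Computational complexity of the Weisfeiler-Leman dimension. In *CSL 2025*, LIPIcs 326, pages 13:1–13:22. arXiv:2402.11531.
12. OpenAI. The complexity of identifying a graph by Weisfeiler–Leman refinement. Preprint, github.com/openai/math, 2026.
13. D. E. Roberson. Oddomorphisms and homomorphism indistinguishability over graphs of bounded degree. arXiv:2206.10321, 2022.
14. T. Seppelt. An algorithmic meta theorem for homomorphism indistinguishability. In *MFCS 2024*, LIPIcs 306, pages 82:1–82:19.
15. W.-G. Tzeng. A polynomial-time algorithm for the equivalence of probabilistic automata. *SIAM J. Comput.* 21(2):216–227, 1992.
16. B. Weisfeiler and A. Leman. The reduction of a graph to canonical form and the algebra which appears therein. *Nauchno-Technicheskaya Informatsia, Seriya 2*, 9:12–16, 1968.
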